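\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\ol{\overline}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Variation norm isometries on JB-algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Roelands and Wortel that every surjective linear variation norm isometry between unital JB-algebras is induced, up to sign, by a Jordan isomorphism. From the theory of JB-algebras it uses only the functional calculus, the bidual, and the spectral theorem. The descriptions of maximal deviation preserving maps and of Hilbert's metric isometries follow.
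\end{abstract}

\section{Introduction}

The maximal deviation of an element $x$ of a unital JB-algebra $A$ is the supremum of its standard deviations $(\phi(x^2)-\phi(x)^2)^{1/2}$ over all states $\phi$. The linear bijections preserving this quantity were determined by Moln\'ar and Barczy \cite{MB} for the self-adjoint operators on a Hilbert space. Moln\'ar \cite{M} then treated von Neumann algebras and Hamhalter \cite{Ham} treated JBW-algebras, both in the absence of a type $I_2$ summand.

Twice the maximal deviation is the diameter of the spectrum, which defines the \emph{variation norm} on the quotient $[A]:=A/\R e$. Roelands and Wortel \cite[Theorem~4.4]{RW} settled the problem in general: for unital JB-algebras $A$ and $B$, every surjective linear variation norm isometry $S\colon[A]\to[B]$ has the form $S[x]=\eps[Jx]$, where $\eps\in\{\pm1\}$ and $J\colon A\to B$ is a Jordan isomorphism. From this they obtained the surjective Hilbert's metric isometries between the cones of $A$ and $B$, extending work of Bosch\'e \cite{Bo} on symmetric cones and of Lemmens, Roelands, and Wortel \cite{LRW} on JBW-algebras. The purpose of this paper is to give a short proof of their theorem, which is Theorem~\ref{thm:main} below.

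The proof in \cite{RW} classifies the norm closed faces of the dual ball of $[A]$ and uses them to build an orthoisomorphism between the projection lattices of the atomic parts of the biduals. This map is extended by the Bunce--Wright version \cite{BW} of Dye's theorem \cite{Dye}, and on the type $I_2$ summand by a separate argument based on Stacey's representation \cite{St}. The work closest to ours is a recent preprint of Hatori \cite[Proposition~5.4]{Hat}, which avoids both Dye's theorem and the type $I_2$ analysis under an additional hypothesis: $S$ must also preserve the Lie triple product induced on the quotient. This holds when $S$ comes from a Hilbert's metric isometry. Hatori passes to the biduals, uses the additional hypothesis to recover Peirce spaces and operator commutativity, and finds a common sign by means of chains of projections. He then shows that a nonlinearly defined lift of $\pm S$ preserves squares, and deduces that it is additive. The proof below needs no additional hypothesis, and it uses no faces, atoms, Peirce spaces, lattice operations, or type decomposition.

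\medskip

Let us outline the argument. As in \cite{Hat}, we pass to the biduals, where $S$ maps classes of projections to classes of projections because it preserves extreme points. An identity for two projections then shows that for each $x$ with finite spectrum there are a sign $\eps$ and an element $y$ such that
\begin{equation}\label{eq:squares}
S[x]=\eps[y]\quad\mbox{and}\quad S[x^2]=\eps[y^2].
\end{equation}
The main point is that we do not compare the signs of different elements through their projections. For a fixed sign, \eqref{eq:squares} implies a cubic equation in $x$, and a vector space cannot be covered by the zero sets of two nonzero polynomial maps. So one of the two equations holds identically. That same equation shows that $y$ can be chosen to depend linearly on $x$, and $x\mapsto y$ is the required Jordan isomorphism.

Several ingredients are classical. Studying isometries through extreme points and projections goes back to Kadison \cite{K}, and to Wright and Youngson \cite{WY} for Jordan algebras. Lemma~\ref{lem:extreme} is \cite[Lemma~4.1]{LRW}, and we include its proof. The identity \eqref{eq:two} is familiar from the theory of pairs of subspaces, see \cite{Da}. Correcting a linear map by a functional so that it preserves squares is a device from the theory of commutativity preservers, see Bre\v{s}ar \cite{Br}.

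\section{Preliminaries}

\subsection{JB-algebras}

A \emph{JB-algebra} is a real Banach space $A$ with a commutative bilinear product $\circ$ such that, for all $x,y\in A$, we have $x\circ(y\circ x^2)=(x\circ y)\circ x^2$, $\norm{x\circ y}\le\norm{x}\norm{y}$, and $\norm{x}^2=\norm{x^2}\le\norm{x^2+y^2}$. It is a \emph{JBW-algebra} if it is a dual Banach space. All our algebras have a unit $e\neq0$. We use the following three standard facts.

\begin{itemize}
\item[(F1)] \emph{Functional calculus} \cite[Sections~3.2 and~3.3]{HO}. The closed subalgebra generated by $x$ and $e$ is isometrically isomorphic to $C(\sigma(x))$, where $\sigma(x)\subseteq\R$ is the spectrum and $x$ corresponds to the identity function. The squares form a cone $A_+$ that partially orders $A$, and $\alpha e\le x\le\beta e$ if and only if $\sigma(x)\subseteq[\alpha,\beta]$.
\item[(F2)] \emph{The bidual} \cite[Corollary~2.50]{AS}. The Banach space $A^{**}$ is a JBW-algebra that contains $A$ as a subalgebra with the same unit.
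\item[(F3)] \emph{Spectral theorem} \cite[Section~4.2]{HO}. In a JBW-algebra the elements with finite spectrum are norm dense.
\end{itemize}

A \emph{projection} is an element $p$ with $p^2=p$. It is \emph{nontrivial} if $p\neq0,e$, and we put $p^\perp:=e-p$. Two projections are \emph{orthogonal}, written $p\perp q$, if $p\circ q=0$. Expanding $(p+q)^2$ shows that this holds if and only if $p+q$ is a projection, and in that case $q\le p^\perp$. By (F1), an element with finite spectrum has a \emph{spectral decomposition} $x=\sum_i\alpha_ip_i$, where the $p_i$ are the nonzero, mutually orthogonal projections corresponding to the points $\alpha_i\in\sigma(x)$.

\subsection{The variation norm and duality}

For $x\in A$ let
\[
\norm{x}_v:=\max\sigma(x)-\min\sigma(x)=2\inf_{\mu\in\R}\norm{x-\mu e}.
\]
This seminorm induces twice the quotient norm on $[A]=A/\R e$. The closed unit ball of $[A]$ is $\{[x]\colon 0\le x\le e\}$. Note that $[p^\perp]=-[p]$ for a projection $p$, and that
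\begin{equation}\label{eq:shift}
[(y+\mu e)^2]=[y^2]+2\mu[y]\qquad(y\in A,\ \mu\in\R).
\end{equation}

As $\R e$ is finite dimensional, the usual duality between subspaces and quotients identifies $[A]^{**}$ isometrically with $A^{**}/\R e=[A^{**}]$. Hence a surjective linear variation norm isometry $S\colon[A]\to[B]$ extends to one from $[A^{**}]$ onto $[B^{**}]$, namely $S^{**}$.

\section{Geometry of the unit ball}

The following is in force until the end of Section~\ref{sec:lift}.

\begin{assumption*}
$M$ and $N$ are JBW-algebras of dimension at least two, and $S\colon[M]\to[N]$ is a surjective linear variation norm isometry.
\end{assumption*}

\begin{lemma}\label{lem:extreme}
The extreme points of the closed unit ball of $[M]$ are the classes of the nontrivial projections. Consequently, $S$ maps the class of a (nontrivial) projection to the class of a (nontrivial) projection.
\end{lemma}

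\begin{proof}
Let $[x]$ be extreme, with the representative chosen so that $0\in\sigma(x)\subseteq[0,1]$. The elements $x^2$ and $2x-x^2$ lie between $0$ and $e$ and have average $x$, so $[x^2]=[x]$. Thus $t^2-t$ is constant on $\sigma(x)$, and the constant is zero since $0\in\sigma(x)$. So $x$ is a projection, and it is nontrivial because $[0]$ is not extreme.

Conversely, let $p$ be a nontrivial projection and suppose that $2[p]=[a]+[b]$ with $0\le a,b\le e$. Then $a+b=2p+\mu e$ has spectrum $\{\mu,\mu+2\}\subseteq[0,2]$, so $\mu=0$. Hence
\[
(a-b)^2=2a^2+2b^2-(a+b)^2\le 2(a+b)-4p=0,
\]
and $a=b$. The last statement holds because $S$ preserves extreme points and $[e]=[0]$.
\end{proof}

The next lemma detects orthogonality, up to taking complements.

\begin{lemma}\label{lem:pair}
Let $p,q,r\in N$ be projections with $\norm{p-q}_v=2$ and $[p+q]=[r]$. Then $p\perp q$ or $p^\perp\perp q^\perp$.
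\end{lemma}

\begin{proof}
The spectrum of $p-q$ lies in $[-1,1]$ and has diameter two, so it contains $1$. Expanding the squares gives
\begin{equation}\label{eq:two}
(p+q-e)^2=e-(p-q)^2.
\end{equation}
By (F1) it follows that $0\in\sigma(p+q-e)$, that is, $1\in\sigma(p+q)$. On the other hand, $p+q=r+\mu e$ has spectrum contained in $\{\mu,\mu+1\}$. So either $\mu=0$ and $p+q=r$, or $\mu=1$ and $p^\perp+q^\perp=r^\perp$.
\end{proof}

\begin{lemma}\label{lem:local}
If $x\in M$ has finite spectrum, then there are $\eps\in\{\pm1\}$ and $y\in N$ such that $S[x]=\eps[y]$ and $S[x^2]=\eps[y^2]$.
\end{lemma}

\begin{proof}
Let $x=\sum_i\alpha_ip_i$ be the spectral decomposition, and choose projections $q_i$ with $S[p_i]=[q_i]$. For $i\neq j$ we have $\norm{q_i-q_j}_v=\norm{p_i-p_j}_v=2$, and $[q_i+q_j]=S[p_i+p_j]$ is the class of a projection by Lemma~\ref{lem:extreme}. So $q_i\perp q_j$ or $q_i^\perp\perp q_j^\perp$ by Lemma~\ref{lem:pair}.

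If $i,j,k$ are distinct and $q_i\perp q_j$, then also $q_i\perp q_k$. Indeed, otherwise $q_i^\perp\perp q_k^\perp$, so that $q_j\le q_i^\perp\le q_k$ and $\norm{q_k-q_j}_v\le1$, a contradiction. Changing one index at a time, we see that if one pair $q_i,q_j$ is orthogonal, then all pairs are. Thus either the $q_i$ are mutually orthogonal, and we take $\eps=1$ and $y=\sum_i\alpha_iq_i$, or the $q_i^\perp$ are mutually orthogonal, and we take $\eps=-1$ and $y=\sum_i\alpha_iq_i^\perp$.
\end{proof}

\section{Jordan isomorphisms from variation norm isometries}

\subsection{The sign and the linear lift}\label{sec:lift}

We now show that in Lemma~\ref{lem:local} one can take $\eps$ independent of $x$ and $y$ linear in $x$.

\begin{proposition}\label{prop:lift}
There are $\eps\in\{\pm1\}$ and a bounded linear map $J\colon M\to N$ such that
\begin{equation}\label{eq:lift}
S[x]=\eps[Jx]\quad\mbox{and}\quad S[x^2]=\eps[(Jx)^2]\qquad\mbox{for all }x\in M.
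\end{equation}
\end{proposition}

\begin{proof}
Choose a bounded linear map $T\colon M\to N$ with $[Tx]=S[x]$; for instance, let $Tx$ be the representative of $S[x]$ annihilated by a fixed $\omega\in N^*$ with $\omega(e)=1$. Fix a nonzero $\psi\in[N]^*$, and let $\ell\in M^*$ be the nonzero functional $\ell(x):=\psi(S[x])$. For $\eps\in\{\pm1\}$ define continuous maps $Q_\eps,F_\eps\colon M\to[N]$ by
\[
Q_\eps(x):=S[x^2]-\eps[(Tx)^2],\qquad F_\eps(x):=\ell(x)\,Q_\eps(x)-\psi(Q_\eps(x))\,S[x].
\]

\emph{The sign.} Let $x$ have finite spectrum, and take $\eps$ and $y$ from Lemma~\ref{lem:local}. Then $Tx=\eps y+\mu e$ for some $\mu\in\R$, so by \eqref{eq:shift} the vector $Q_\eps(x)=-2\mu[y]$ is a multiple of $S[x]$. Hence $F_\eps(x)=0$. By (F3) and continuity, at every point of $M$ at least one of $F_1$ and $F_{-1}$ vanishes. On any line in $M$ both maps are polynomials of degree at most three. If $F_1(a)\neq0$ and $F_{-1}(b)\neq0$, then each would have at most three zeros on a line through $a$ and $b$, which is impossible. So there is a sign $\eps$ such that $F_\eps=0$, that is,
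\begin{equation}\label{eq:cubic}
\ell(x)\,Q_\eps(x)=\psi(Q_\eps(x))\,S[x]\qquad\mbox{for all }x\in M.
\end{equation}

\emph{The lift.} We have $\psi(Q_\eps(x))=\beta(x,x)$ for the bounded symmetric bilinear form $\beta(x,z):=\psi(S[x\circ z]-\eps[Tx\circ Tz])$. If $\ell(x)=0$, then $\beta(x,x)=0$. This follows from \eqref{eq:cubic} when $S[x]\neq0$, and otherwise $x$ and $Tx$ are multiples of $e$, so that $Q_\eps(x)=0$. Now pick $u\in M$ with $\ell(u)=1$. For any $x\in M$ we have $x-\ell(x)u\in\ker\ell$, and expanding $\beta(x-\ell(x)u,x-\ell(x)u)=0$ gives
\[
\beta(x,x)=2\ell(x)\lambda(x),\quad\mbox{where}\quad\lambda(x):=\beta(x,u)-\tfrac12\beta(u,u)\ell(x).
\]
Here $\lambda$ is a bounded linear functional. Dividing \eqref{eq:cubic} by $\ell(x)$, we obtain $Q_\eps(x)=2\lambda(x)S[x]$ outside the hyperplane $\ker\ell$, and hence everywhere by continuity. Define $Jx:=\eps Tx+\lambda(x)e$. Then $\eps[Jx]=S[x]$, and \eqref{eq:shift} yields
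\[
\eps[(Jx)^2]=\eps[(Tx)^2]+2\lambda(x)S[x]=\eps[(Tx)^2]+Q_\eps(x)=S[x^2].\qedhere
\]
\end{proof}

\subsection{The characterization}

For a unital linear map $J\colon A\to B$ we write $[J]$ for the induced map $[x]\mapsto[Jx]$.

\begin{theorem}[Roelands--Wortel]\label{thm:main}
Let $A$ and $B$ be unital JB-algebras. The surjective linear variation norm isometries $S\colon[A]\to[B]$ are exactly the maps $S=\eps[J]$, where $\eps\in\{\pm1\}$ and $J\colon A\to B$ is a Jordan isomorphism.
\end{theorem}

\begin{proof}
A Jordan isomorphism preserves the unit and the order, hence the endpoints of the spectrum. So every map $\eps[J]$ is a surjective linear isometry.

Conversely, let $S$ be such an isometry. If $[A]=\{0\}$, then $A$ and $B$ are both $\R$ and there is nothing to prove. Otherwise we extend $S$ to the biduals $M:=A^{**}$ and $N:=B^{**}$, and take $\eps$ and $J\colon M\to N$ from Proposition~\ref{prop:lift}. Replacing $S$ by $\eps S$, we may assume that $\eps=1$.

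Let $p\in M$ be a nontrivial projection. By Lemma~\ref{lem:extreme} there is a nontrivial projection $q\in N$ with $S[p]=[q]$, so $Jp=q+\mu e$ for some $\mu\in\R$. By \eqref{eq:lift} and \eqref{eq:shift},
\[
[q]=S[p^2]=[(Jp)^2]=(1+2\mu)[q],
\]
so $Jp=q$. Since $S[p^\perp]=[q^\perp]$, the same argument gives $Jp^\perp=q^\perp$, and therefore $Je=e$. Thus $J$ maps projections to projections. It preserves their orthogonality, because two projections are orthogonal precisely when their sum is a projection. Hence $J(x^2)=(Jx)^2$ whenever $x$ has finite spectrum, and then for all $x\in M$ by (F3). By polarization, $J$ is a Jordan homomorphism.

Finally, if $x\in A$, then $[Jx]=S[x]\in[B]$, so $Jx\in B$. The restriction $J|_A\colon A\to B$ is unital and induces the bijection $S\colon[A]\to[B]$, so it is bijective. It is the required Jordan isomorphism.
\end{proof}

Since the maximal deviation of $x$ equals $\frac12\norm{x}_v$ (see \cite{MB,Ham,RW}), we recover the extension of Hamhalter's theorem obtained in \cite{RW}.

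\begin{corollary}
A surjective linear map $\Phi\colon A\to B$ between unital JB-algebras preserves the maximal deviation if and only if $\Phi x=\eps Jx+\phi(x)e$ for all $x\in A$, where $\eps\in\{\pm1\}$, $J\colon A\to B$ is a Jordan isomorphism, and $\phi$ is a linear functional on $A$.
\end{corollary}

\begin{proof}
If $\Phi$ preserves $\norm{\cdot}_v$, then it maps $\R e$ into $\R e$ and induces a surjective linear isometry from $[A]$ onto $[B]$. This isometry is $\eps[J]$ by Theorem~\ref{thm:main}, so $\Phi-\eps J$ takes values in $\R e$. The converse is immediate.
\end{proof}

\section{Hilbert's metric isometries}

For completeness we recall how the second result of \cite{RW} follows. Let $\ol{A}_+^\circ$ be the set of rays $\ol{x}$ in the interior $A_+^\circ$ of the cone. \emph{Hilbert's metric} on this set is
\[
d_H(\ol{x},\ol{y}):=\log\big(M(x/y)M(y/x)\big),\quad\mbox{where}\quad M(x/y):=\inf\{\alpha>0\colon x\le\alpha y\}.
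\]
For $y\in A_+^\circ$ put $U_yx:=2y\circ(y\circ x)-y^2\circ x$. The maps $U_y$, the inversion $x\mapsto x^{-1}$, and Jordan isomorphisms all induce surjective isometries for $d_H$, see \cite[Section~2]{LRW}. The exponential induces a bijection $\exp\colon[A]\to\ol{A}_+^\circ$ with inverse $\log$. As in \cite{RW}, we use the following linearization theorem \cite[Theorem~2.17]{LRW}: if $A$ and $B$ are unital JB-algebras and $g\colon\ol{A}_+^\circ\to\ol{B}_+^\circ$ is a surjective isometry with $g(\ol{e})=\ol{e}$, then $\log\circ\,g\circ\exp\colon[A]\to[B]$ is a surjective linear variation norm isometry.

\begin{theorem}[{\cite[Theorem~5.1]{RW}}]
Let $A$ and $B$ be unital JB-algebras. The surjective Hilbert's metric isometries $f\colon\ol{A}_+^\circ\to\ol{B}_+^\circ$ are exactly the maps
\[
f(\ol{x})=\ol{U_yJ(x^\eps)}\qquad(x\in A_+^\circ),
\]
where $y\in B_+^\circ$, $\eps\in\{\pm1\}$, and $J\colon A\to B$ is a Jordan isomorphism. Here $\ol{y^2}=f(\ol{e})$.
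\end{theorem}

\begin{proof}
A map of this form is a composition of surjective isometries, and it sends $\ol{e}$ to $\ol{y^2}$ because $U_ye=y^2$. Conversely, given $f$, choose $y\in B_+^\circ$ with $\ol{y^2}=f(\ol{e})$. The isometry $g:=U_y^{-1}\circ f$ satisfies $g(\ol{e})=\ol{e}$, so $\log\circ\,g\circ\exp=\eps[J]$ by the linearization theorem and Theorem~\ref{thm:main}. As $J$ commutes with the exponential, $g(\ol{x})=\ol{\exp(\eps J\log x)}=\ol{J(x^\eps)}$ for all $x\in A_+^\circ$.
\end{proof}

\end{document}
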